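\documentclass[leqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Met}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dive{div}
\DeclareMathOperator\ric{ric}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Hess{Hess}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Expanding Ricci solitons asymptotic to cones over solvmanifolds}
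\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every left-invariant metric \(h\) on a solvable Lie group \(\sS\), we construct a complete, expanding, gradient Ricci soliton on \(\R\times\sS\) that has cohomogeneity one and is asymptotic to the cone over \(h\). We also construct a complete Einstein metric with conformal infinity \(h\). The same statements hold for a homogeneous space if and only if it is covered by Euclidean space. When \(\sS\) is unimodular and completely solvable, both metrics are unique, and the non-Einstein invariant solitons are in bijection with the left-invariant Ricci flows on \(\sS\) defined for all positive times.
\end{abstract}

\maketitle

\section{Introduction}

An expanding gradient Ricci soliton is, after scaling, a Riemannian manifold \((M,g)\) with a function \(f\) such that
\begin{equation}\label{Eq:RS}
\ric(g)=-g+\nabla^2f.
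\end{equation}
Constant potentials give Einstein metrics. This article concerns solitons on \(M=\R\times\Sigma\), where \(\Sigma=\sG/\sK\) is a homogeneous space of dimension \(n\ge2\), with \(\sG\) connected and \(\sK\) compact. By an \emph{invariant soliton} we mean a solution of \eqref{Eq:RS} of the form
\[g=ds^2+g_s,\qquad f=f(s),\qquad s\in\R,\]
where each \(g_s\) is a \(\sG\)-invariant metric on \(\Sigma\). These metrics are complete. Conversely, a choice of normal geodesic puts any complete solution on \(\R\times\Sigma\) with \(g\) and \(f\) invariant into this form.

Negative Einstein manifolds with a cocompact action of a connected group are very rigid, by the work of B\"ohm and Lafuente on the Alekseevskii conjecture \cite{BL23} and the splitting theorem of Martinez Wagner \cite{MW26}. There is more room when the orbit space is a line. Ramos \cite{Ram} found an invariant soliton with \(\Sigma=\R^2\), and examples with Heisenberg symmetry and special holonomy appear in \cite{CS22,MR}. Thompson \cite{Tho23} placed these in a general construction, which is the starting point of this paper. Suppose that \((\sS,h_0)\) is a non-flat unimodular \emph{solvsoliton}: \(\sS\) is simply connected and solvable, and the Ricci operator of the left-invariant metric \(h_0\) is \(-I+D\) for a derivation \(D\). He obtains a one-parameter family of inhomogeneous invariant solitons on \(\R\times\sS\), one of them Einstein, whose orbits are all homothetic to \((\sS,h_0)\).

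Our first result removes the assumptions on the group and on the metric, and determines the spaces for which this can be done.

\begin{maintheorem}\label{Thm:A}
The following are equivalent for \(\Sigma=\sG/\sK\).
\begin{enumerate}
\item The universal cover of \(\Sigma\) is diffeomorphic to \(\R^n\).
\item For every invariant metric \(h\) on \(\Sigma\) there is an invariant soliton on \(\R\times\Sigma\) with \(s^{-2}g_s\to h\) as \(s\to\infty\).
\item For every invariant metric \(h\) on \(\Sigma\) there is a complete invariant Einstein metric \(g=ds^2+g_s\) on \(\R\times\Sigma\), with \(\ric(g)=-g\), such that \(e^{-2s/\sqrt n}g_s\to h\) as \(s\to\infty\).
\end{enumerate}
In particular, (2) and (3) hold for all left-invariant metrics on all connected solvable Lie groups.
\end{maintheorem}

We call \(h\) the \emph{link} in (2) and the \emph{conformal infinity} in (3). The solitons we construct in (2) are neither Einstein nor homogeneous. If \(\Sigma\) is simply connected, each homothety class of them arises from at most two isometry classes of links.

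\begin{example}
Up to isometry, the Heisenberg group of dimension \(2k+1\) has a \(k\)-parameter family of left-invariant metrics. It therefore gives a \(k\)-parameter family of solitons, where \cite{Tho23} gives one parameter. Theorem~\ref{Thm:A} also applies to characteristically nilpotent groups, which carry no solvsoliton metric, to non-unimodular solvable groups, and to \(\widetilde{\mathsf{SL}}_2(\R)\).
\end{example}

Expanders with a prescribed cone over a compact link have been constructed by Deruelle \cite{Der16}, Bamler--Chen \cite{BC} and Nienhaus--Wink \cite{NW}, among others; see also \cite{Raj}. In those works the link is filled in by a compact region. For (3), the closest work we know is that of Li and Liu \cite{LL26}, who construct infinite-dimensional families of four-dimensional Einstein metrics with a conformally compact end and a cusp. The necessity of (1) is an analogue of the theorems of Witten--Yau \cite{WY99} and Cai--Galloway \cite{CG99}.

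Our second result is a classification. A solvable group is \emph{completely solvable} if every \(\ad X\) has real eigenvalues. Nilpotent groups have this property, and every solvsoliton is isometric to one on such a group \cite{Lau11}. For unimodular completely solvable groups, we will see that the weighted volume \(e^f\sqrt{\det g_s}\) of an invariant soliton is strictly monotone. We orient \(s\) so that it increases. Let \(d\) be the symmetric space distance between left-invariant metrics.

\begin{maintheorem}\label{Thm:B}
Let \(\sS\) be a simply connected, unimodular, completely solvable Lie group of dimension \(n\ge2\). For each non-Einstein invariant soliton on \(\R\times\sS\) there is a unique left-invariant Ricci flow \((h(t))_{t\in(0,\infty)}\) on \(\sS\) such that
\begin{equation}\label{Eq:Match}
d\Big(s^{-2}g_s,\ h\big(\tfrac1{2s^2}\big)\Big)\to0\qquad\text{as }s\to\infty.
\end{equation}
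This defines a bijection from the non-Einstein invariant solitons, up to translation of \(s\), onto the left-invariant Ricci flows defined on \((0,\infty)\).

The soliton in Theorem~\ref{Thm:A}(2) is unique up to translation of \(s\), and two of these solitons are homothetic if and only if their links are isometric. The Einstein metric in Theorem~\ref{Thm:A}(3) is also unique.
\end{maintheorem}

The conical solitons correspond to the flows that extend to \(t=0\). The non-Einstein solitons of \cite{Tho23} correspond to self-similar flows. The asymptotics found in \cite{Tho23} at the opposite end hold without any Ansatz.

\begin{maintheorem}\label{Thm:C}
Let \(\sS\) be as in Theorem~\ref{Thm:B} and let \(g\) be any invariant soliton on \(M=\R\times\sS\). If \(s_j\to-\infty\), a subsequence of \((M,g,(s_j,e))\) converges in the pointed Cheeger--Gromov sense to an Einstein solvmanifold. If \(\sS\) admits a solvsoliton metric \(h_0\), the limit is always the one-dimensional Einstein extension of \((\sS,h_0)\).
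\end{maintheorem}

Two natural strengthenings are false. Theorem~\ref{Thm:B} fails without unimodularity. Also, ``every'' cannot be replaced by ``some'' in Theorem~\ref{Thm:A}(3): there is a group \(\sG\), homotopy equivalent to \(S^3\), for which \(\R\times\sG\) carries such an Einstein metric. We do not know whether Theorem~\ref{Thm:B} holds for unimodular solvable groups that are not completely solvable.

Here is the idea of the proofs. In general there is no known stationary solution from which to start. Instead we solve a boundary value problem on \([-T,T]\), prescribing the metric at \(T\) and making the orbit at \(-T\) totally geodesic, or umbilic in the Einstein case. The inner condition takes care of the mixed Ricci equation and gives a lower bound for the scalar curvature of \(M\). Since the orbits have non-positive scalar curvature, a Riccati inequality then bounds their shape operators in \(L^2\) on unit intervals. This is enough to apply degree theory and to let \(T\to\infty\). Degree theory has been used for expanders in \cite{BC}, and for cohomogeneity one boundary value problems by Buttsworth \cite{But18}. Uniqueness comes from the concavity of scalar curvature on the space of left-invariant metrics, an idea that goes back to Heber \cite{Heb98}.

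The equations are derived in \S\ref{Sec:Setup}. We construct the solitons in \S\ref{Sec:Existence} and the Einstein metrics in \S\ref{Sec:Einstein}. Theorems~\ref{Thm:B} and~\ref{Thm:C} are proved in \S\ref{Sec:Solvable}, and Appendix~\ref{App} contains the two counterexamples.

\section{The Cohomogeneity One Equations}\label{Sec:Setup}

Let \(\Met\) be the space of invariant metrics on \(\Sigma\). We identify the tangent vector \(2h(A\cdot,\cdot)\) at \(h\) with the \(h\)-symmetric endomorphism \(A\), and set \(|A|^2=\tr A^2\). Then \(\Met\) is a totally geodesic submanifold of \(\mathsf{GL}_n/\mathsf{O}_n\), so it is a Hadamard manifold. Its geodesics are \(h(e^{2tA}\cdot,\cdot)\), and rescalings act by isometries. The velocity of a curve \(g_s\) is the shape operator \(L=\frac12g_s^{-1}g_s'\) of the orbits. The covariant derivative along the curve is \(\nabla_sA=A'+[L,A]\), so \(\nabla_sL=L'\).

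\begin{notation}
We write \(r\) for the Ricci operator and \(z=\tr r\) for the scalar curvature of a metric in \(\Met\), and \(\ell=\frac12\log\det\) with respect to a background metric. The function \(\ell\) is affine on geodesics, with gradient \(I\). Along \(g_s\) we set
\[H=\tr L,\qquad L^\circ=L-\tfrac Hn I,\qquad v=e^{\ell/n},\qquad u=f+\ell,\qquad w=u'=f'+H.\]
\end{notation}

As in \cite[\S2]{Tho23}, equation \eqref{Eq:RS} is equivalent to
\begin{equation}\label{Eq:ODE}
L'+wL=r+I,\qquad w'=1-|L|^2,
\end{equation}
together with the mixed equation \(\dive_{g_s}L=0\).

\begin{lemma}\label{Lem:Constraint}
If \eqref{Eq:ODE} holds and \(L\) is a multiple of \(I\) at one time, then \(\dive L\equiv0\).
\end{lemma}
\begin{proof}
Varying the Levi-Civita connection gives \((\dive L)'=\dive(L')+dH\circ L-\frac12d|L|^2\), where \(d\) is the differential on \(\Sigma\). The last two terms vanish by homogeneity, and \(\dive r=0\) by the Bianchi identity. So \((\dive L)'=-w\dive L\).
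\end{proof}

From now on, a \emph{solution} is a solution of \eqref{Eq:ODE} with \(\dive L=0\). It is \emph{complete} if it is defined on \(\R\). The \emph{reflection} \((g_{-s},-L(-s),-w(-s))\) of a solution is a solution.

Along a solution, the variation formula for scalar curvature and \eqref{Eq:ODE} give
\begin{equation}\label{Eq:Basic}
z'=-2\tr(rL),\qquad H'=z+n-wH,\qquad (|L|^2)'=2\tr(rL)+2H-2w|L|^2.
\end{equation}
Thus \((w^2-|L|^2-z)'=2(w-H)=2f'\). We always fix the additive constant in \(f\) by
\begin{equation}\label{Eq:f}
2f=w^2-|L|^2-z-(n-1).
\end{equation}
Let \(\rho=\Delta f=f''+Hf'\), so that \(\rho-(n+1)\) is the scalar curvature of \(g\). Let \(Q=z+|L^\circ|^2\). The identities below are well known. In particular, \(Qv^2\) is B\"ohm's Lyapunov function \cite{Boh99}, which was adapted to solitons in \cite{DHW13}.

\begin{lemma}
Every solution satisfies
\begin{gather}
f''+wf'=2f,\label{Eq:f''}\\
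\rho=2f-f'^2=2wH-H^2-|L|^2-z-(n-1),\label{Eq:rho}\\
\rho''+w\rho'\le2\rho,\label{Eq:rho''}\\
2H'+H^2+|L|^2-z=n+1-\rho,\label{Eq:Riccati}\\
Q=w^2-\tfrac1nH^2-2f-(n-1),\qquad (Qv^2)'=-2\big(w-\tfrac Hn\big)|L^\circ|^2v^2.\label{Eq:Q}
\end{gather}
\end{lemma}
\begin{proof}
Substituting \(f''=w'-H'\) and using \eqref{Eq:Basic} and \eqref{Eq:f} gives \eqref{Eq:f''}, and then \eqref{Eq:rho} and \eqref{Eq:Riccati}. Differentiating \eqref{Eq:f''} gives \(f'''+wf''=(1+|L|^2)f'\), from which \(\rho''+w\rho'=2\rho-2f''^2-2f'^2|L|^2\). The formula for \(Q\) is \eqref{Eq:f}. Its derivative is \(Q'=-2w|L^\circ|^2-\frac{2H}nz\), and the last identity follows since \(v'/v=H/n\).
\end{proof}

\begin{remark}\label{Rmk:Einstein}
A complete solution is Einstein exactly when \(f\equiv0\). Indeed, if \(\nabla^2f=cg\), then \(f''=c\) and \(f'L=cI\). This forces \(c=0\), since otherwise \(f'\) has a zero. Then \(f'\) is constant and \(2f=f'^2\), so \(f\equiv0\).
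\end{remark}

We will use the following two results.

\begin{theorem}[B\'erard-Bergery \cite{BB78}]\label{Thm:BB}
If the universal cover of \(\Sigma\) is diffeomorphic to \(\R^n\), then \(z\le0\) on \(\Met\). Otherwise \(z(h)>0\) for some \(h\in\Met\).
\end{theorem}

\begin{theorem}[Pigola--Rimoldi--Setti \cite{PRS11}]\label{Thm:PRS}
A complete solution of \eqref{Eq:RS} has scalar curvature at least \(-\dim M\). That is, \(\rho\ge0\) for complete solutions.
\end{theorem}

We end this section with three elementary tools.

\begin{lemma}\label{Lem:Compact}
Let \(h\in\Met\) and \(b>0\). Consider a solution on an interval \(J\) of length at most \(b\), with \(\int_J|L|^2\le b\). If each of \(d(g_s,h)\), \(|L|\) and \(|w|\) is at most \(b\) somewhere in \(J\), then all three are bounded on \(J\) in terms of \(b\) and \(h\).
\end{lemma}
\begin{proof}
The integral bounds the length of the curve \(g_s\) and the variation of \(w\). So \(r\) is bounded, and \(L\) is bounded because the first equation in \eqref{Eq:ODE} is linear in \(L\).
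\end{proof}

\begin{lemma}\label{Lem:Damping}
Suppose that \(1\le p\le q\), and that \(w\ge s\) and \(|\nabla_sY+wY|\le bs^{-k}\) on \([p,q]\). Then
\[|Y(s)|\le|Y(p)|e^{-p(s-p)}+C_kb\,s^{-k-1}\qquad\text{on }[p,q].\]
\end{lemma}
\begin{proof}
Integrate \(|Y|'\le-s|Y|+bs^{-k}\), using \(\int_1^st^{-k}e^{t^2/2}dt\le C_ks^{-k-1}e^{s^2/2}\).
\end{proof}

The last tool is the homotopy invariance of the Brouwer degree.

\begin{lemma}\label{Lem:Degree}
Let \(X=\Met\times\R\), let \(\mathcal O\subset X\times[-T,T]\) be relatively open, and let \(\Psi:\mathcal O\to X\) be smooth. Suppose that \(\Psi^{-1}(y)\) is compact, and that \(\Psi(\cdot,T)=y\) has exactly one solution, which is non-degenerate. Then \(\Psi(\cdot,-T)=y\) has a solution.
\end{lemma}

\section{Existence of Complete Solitons}\label{Sec:Existence}

In \S\ref{Sub:BVP} and \S\ref{Sub:Asymp} we assume that \(z\le0\) on \(\Met\), and we fix \(h\in\Met\). Constants \(C\) depend only on \(\Sigma\) and \(h\).

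\subsection{A boundary value problem}\label{Sub:BVP}

For large \(T\) and \(a\in[-T,T]\), we look for solutions on \([a,T]\) with
\begin{equation}\label{Eq:BVP}
L(a)=0,\qquad g_T=T^2h,\qquad w(T)=T.
\end{equation}
Any such solution satisfies
\begin{equation}\label{Eq:w-s}
w(s)-s=\int_s^T|L|^2\ge0.
\end{equation}

\begin{prop}\label{Prop:Apriori}
If \(T\) is sufficiently large, every solution of \eqref{Eq:BVP} with \(\rho(T)\ge-n\) satisfies
\begin{equation}\label{Eq:L2}
\int_J|L|^2\le C\qquad\text{for all intervals \(J\subset[a,T]\) of length at most \(1\),}
\end{equation}
and \(\rho(T)\ge-n+\frac12\).
\end{prop}
\begin{proof}
By \eqref{Eq:rho}, \(\rho(a)=-z(g_a)-(n-1)>-n\). By \eqref{Eq:rho''}, \(\rho\) has no negative interior minimum. So \(\rho\ge-n\) on \([a,T]\), and \eqref{Eq:Riccati} gives
\begin{equation}\label{Eq:Ricc2}
2H'+H^2+|L|^2\le\Lambda^2,\qquad\Lambda=\sqrt{2n+1}.
\end{equation}
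Since \(H(a)=0\), it follows that \(H\le\Lambda\). At \(T\), equation \eqref{Eq:rho} gives \(2TH(T)\ge-1+T^{-2}z(h)\), so \(H(T)\ge-1\) for large \(T\). By \eqref{Eq:Ricc2} the condition \(H<-\Lambda\) persists as \(s\) increases, so it never occurs. Thus \(|H|\le\Lambda\), and integrating \eqref{Eq:Ricc2} proves \eqref{Eq:L2}.

On \([\max(a,T-1),T]\) we now have \(d(g_s,T^2h)\le C\), and therefore \(|r|\le CT^{-2}\). If \(a\ge T-1\), let \(p=a\), so that \(L(p)=0\). Otherwise use \eqref{Eq:L2} to choose \(p\in[T-1,T-\frac12]\) with \(|L(p)|\le C\). In both cases Lemma~\ref{Lem:Damping} gives \(|L(T)|\le C/T\). Moreover \(H'+wH=z+n\ge0\) on \([p,T]\), so \(H(T)\ge-Ce^{-T/2}\). Substituting into \eqref{Eq:rho},
\[\rho(T)\ge-CTe^{-T/2}-CT^{-2}-(n-1).\qedhere\]
\end{proof}

\begin{prop}\label{Prop:BVP}
For large \(T\), problem \eqref{Eq:BVP} with \(a=-T\) has a solution satisfying \eqref{Eq:L2}.
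\end{prop}
\begin{proof}
Given \((k,\omega,a)\in\Met\times\R\times[-T,T]\), solve \eqref{Eq:ODE} with \((g_a,L(a),w(a))=(k,0,\omega)\). By Lemma~\ref{Lem:Constraint}, \(\dive L=0\). Let \(\mathcal O\) be the open set of triples for which this solution exists on \([a,T]\) and has \(\rho(T)>-n\). Put \(\Psi(k,\omega,a)=(g_T,w(T))\) and \(y=(T^2h,T)\).

By Proposition~\ref{Prop:Apriori} and Lemma~\ref{Lem:Compact}, the trajectories coming from \(\Psi^{-1}(y)\) stay in one compact subset of phase space and have \(\rho(T)\ge-n+\frac12\). Hence \(\Psi^{-1}(y)\) is compact. Every triple with \(a=T\) lies in \(\mathcal O\), and \(\Psi(\cdot,\cdot,T)\) is the identity. Now apply Lemma~\ref{Lem:Degree}.
\end{proof}

\subsection{Asymptotics}\label{Sub:Asymp}

The outer boundary condition survives as \(T\to\infty\).

\begin{theorem}\label{Thm:Soliton}
There is a complete solution such that, as \(s\to\infty\),
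\begin{equation}\label{Eq:Cone}
d(s^{-2}g_s,h)\le Cs^{-2},\qquad|L-s^{-1}I|\le Cs^{-3},\qquad0\le w-s\le Cs^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
We show that the solutions of Proposition~\ref{Prop:BVP} satisfy \eqref{Eq:Cone} on \([s_0,T]\), for some \(s_0\ge2\) independent of \(T\). Let \(s_1\in[s_0,T]\) be minimal such that \(d(s^{-2}g_s,h)\le1\) on \([s_1,T]\). The constants below do not depend on \(s_0\), \(s_1\) or \(T\).

By \eqref{Eq:L2}, \(d(s^{-2}g_s,h)\le C\) on \([s_1-1,T]\), so \(|r|\le Cs^{-2}\) there. Also \(|L(p)|\le C\) for some \(p\in[s_1-1,s_1-\frac23]\). Note that \(p(s-p)\ge s/4\) whenever \(p\ge1\) and \(s\ge p+\frac13\). Thus Lemma~\ref{Lem:Damping} gives \(|L|\le C/s\) on \([s_1-\frac13,T]\), and \eqref{Eq:w-s} gives \(0\le w-s\le C/s\) there. On the same interval, \(Y=L-s^{-1}I\) satisfies
\[|Y'+wY|=\big|r+s^{-2}I-s^{-1}(w-s)I\big|\le Cs^{-2}.\]
Applying Lemma~\ref{Lem:Damping} again, \(|Y|\le Cs^{-3}\) on \([s_1,T]\). But \(Y\) is the velocity of the curve \(s^{-2}g_s\), which ends at \(h\). So \(d(s^{-2}g_s,h)\le Cs^{-2}\) on \([s_1,T]\). If we choose \(s_0\) with \(Cs_0^{-2}<1\), minimality forces \(s_1=s_0\).

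By \eqref{Eq:L2} and Lemma~\ref{Lem:Compact}, the solutions are bounded on each compact interval, uniformly in \(T\). A subsequence converges to the required complete solution as \(T\to\infty\).
\end{proof}

By \eqref{Eq:Cone} and \eqref{Eq:ODE} we have \(L'=O(s^{-2})\), so the Gauss, Codazzi and Riccati equations show that the curvature of \(g\) is \(O(s^{-2})\). Since \(f'=w-H\to\infty\), the metric is not Einstein. In particular it is not flat, and so it is not homogeneous.

\begin{prop}\label{Prop:Homothety}
Let \(\Sigma\) be simply connected, and let \(\phi\) be a homothety between two solitons \((g_i,f_i)\) from Theorem~\ref{Thm:Soliton}, with links \(h_i\). Then \(\phi\) is an isometry, \(f_2\circ\phi=f_1\), and \(\phi(s,p)=(\pm s+b,\varphi(p))\). If the sign is \(+\), then \(\varphi^*h_2=h_1\).
\end{prop}
\begin{proof}
These solitons have no Euclidean de Rham factor. If \(\R^k\ni y\) were such a factor, \eqref{Eq:RS} would make \(f\) the sum of \(\frac12|y-y_0|^2\) and a function on the other factor. The set \(\{y=y_0\}\) would then be \(\sG\)-invariant, and hence an orbit. So \(k=1\) and \(L\equiv0\), contrary to \eqref{Eq:Cone}.

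A non-constant function with Hessian \(cg\) splits off a line if \(c=0\), and makes \(M\) Euclidean if \(c\ne0\). So all such functions are constant. If \(\phi^*g_2=cg_1\), then \(\nabla^2(f_2\circ\phi-f_1)=(c-1)g_1\). Hence \(c=1\) and \(f_2\circ\phi-f_1\) is constant. It vanishes because \(2f_i=\Delta f_i+|\nabla f_i|^2\). The components of regular level sets are orbits, so \(\phi\) takes an orbit to an orbit, and therefore has the stated form. The last claim follows on letting \(s\to\infty\).
\end{proof}

Among three mutually homothetic solitons, two are related with the sign \(+\). This proves the assertion about links made after Theorem~\ref{Thm:A}.

\subsection{An obstruction}

Here \(\Sigma\) is arbitrary.

\begin{prop}\label{Prop:Obstruction}
Every complete solution has \(Q\le0\). In particular, all its orbits have non-positive scalar curvature.
\end{prop}
\begin{proof}
By Theorem~\ref{Thm:PRS}, \(f'^2\le2f\), so \(0\le f\le C(1+s^2)\), where \(C\) may now depend on the solution. Suppose that \(Q(0)>0\). By \eqref{Eq:Q}, \(|w|>|H|/\sqrt n\) wherever \(Q\ge0\). After reflecting, \(w(0)>0\). Then \eqref{Eq:Q} shows that \(Qv^2\) does not decrease as we move backwards from \(0\), as long as \(Q>0\). So \(Q>0\) and \(w>|H|/\sqrt n\) on \((-\infty,0]\), where we now work.

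By \eqref{Eq:rho}, the inequality \(\rho\ge0\) implies \(2wH\ge(1+\frac1n)H^2+Q\). Hence
\[\frac Q{2w}\le H\le\frac{2nw}{n+1}.\]
The lower bound and \eqref{Eq:Q} give \(Q'\le-\frac2nHQ\le-Q^2/(nw)\), and in particular \(Q\ge Q(0)\). The upper bound and \eqref{Eq:Q} give \((\frac{n-1}{n+1})^2w^2\le Q+2f+n-1\), so \(w\le C\sqrt Q\,(1+|s|)\). Therefore
\[(Q^{-1/2})'\ge\frac{\sqrt Q}{2nw}\ge\frac1{C(1+|s|)}.\]
Integrating over \((-\infty,0]\) contradicts \(Q^{-1/2}>0\).
\end{proof}

\section{The Einstein Case}\label{Sec:Einstein}

Assume again that \(z\le0\) on \(\Met\). Fix \(h\in\Met\), and take it as the background metric in the definition of \(\ell\). If \(f\equiv0\), then \(w=H\) and
\begin{equation}\label{Eq:Ein}
H^2=|L|^2+z+n-1,\qquad H'=1-|L|^2\le1-\tfrac1nH^2,\qquad Q=(n-1)\big(\tfrac1nH^2-1\big).
\end{equation}

\subsection{Solutions on compact intervals}

\begin{prop}\label{Prop:EinBVP}
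For large \(T\) there is a solution on \([-T,T]\) that satisfies \eqref{Eq:L2} and has \(f\equiv0\), \(g_T=e^{2T/\sqrt n}h\), \(H(T)>0\) and \(|H|\le\sqrt n\).
\end{prop}
\begin{proof}
Put \(k_T=e^{2T/\sqrt n}h\), with \(T\) so large that \(z(k_T)\ge-\frac12\). Given \((k,c,a)\in\Met\times\R\times[-T,T]\), take the solution with \((g_a,L(a),w(a))=(k,cI,nc)\). Let \(\mathcal O\) be the set of triples for which it exists on \([a,T]\) and has \(H(T)>0\). Set
\[\Psi(k,c,a)=\big(g_T,\ n(n-1)c^2-z(k)-(n-1)\big),\qquad y=(k_T,0).\]
For \(a=T\) we have \(c>0\) on \(\mathcal O\), so \(\Psi=y\) has exactly one solution, and it is non-degenerate.

Now consider any point of \(\Psi^{-1}(y)\). Then \(f(a)=f'(a)=0\), so \(f\equiv0\) by \eqref{Eq:f''}. Since \(z(k)\le0\), we have \(|H(a)|=n|c|\le\sqrt n\). By \eqref{Eq:Ein}, the conditions \(H\le\sqrt n\) and \(H\le-\sqrt n\) both persist as \(s\) increases. As \(H(T)>0\), we get \(|H|\le\sqrt n\) on \([a,T]\). Integrating \(H'=1-|L|^2\) gives \eqref{Eq:L2}. Finally, \(H(T)^2\ge n-1+z(k_T)\ge\frac12\). With Lemma~\ref{Lem:Compact}, this shows that \(\Psi^{-1}(y)\) is compact, so Lemma~\ref{Lem:Degree} applies.
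\end{proof}

\subsection{Asymptotics of the Einstein solutions}

\begin{theorem}\label{Thm:Einstein}
There is a complete solution with \(f\equiv0\) and \(d(e^{-2s/\sqrt n}g_s,h)\le Ce^{-s/\sqrt n}\) for large \(s\).
\end{theorem}
\begin{proof}
Take the solutions of Proposition~\ref{Prop:EinBVP}, and let \(A=-z(h)\). Since \(H\le\sqrt n\) and \(v(T)=e^{T/\sqrt n}\), we have \(v\ge e^{s/\sqrt n}\). Moreover \(Q\le0\) everywhere, and \(Qv^2\ge zv^2=-A\) at \(T\). On the largest interval ending at \(T\) on which \(H>0\), the function \(Qv^2\) is non-increasing by \eqref{Eq:Q}. So \(-A\le Qv^2\le0\) there, and
\[0\le1-H/\sqrt n\le1-H^2/n\le Ae^{-2s/\sqrt n}.\]
Choose \(s_0\ge0\) with \(Ae^{-2s_0/\sqrt n}\le\frac12\). Then this interval contains \([s_0,T]\), and \(H\ge\sqrt n/2\) there. Integrating \eqref{Eq:Q} gives \(\int_{s_0}^T|L^\circ|^2v^2\le C\). By the Cauchy--Schwarz inequality,
\[d(e^{-2s/\sqrt n}g_s,h)\le\int_s^T\Big(|L^\circ|+1-\frac H{\sqrt n}\Big)\le Ce^{-s/\sqrt n},\qquad s\in[s_0,T].\]
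Lemma~\ref{Lem:Compact} lets us pass to a subsequential limit as \(T\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
If (1) holds, then \(z\le0\) on \(\Met\) by Theorem~\ref{Thm:BB}, and Theorems~\ref{Thm:Soliton} and~\ref{Thm:Einstein} give (2) and (3). If (1) fails, choose \(h\) with \(z(h)>0\). A metric as in (2) or (3) would have \(z(g_s)>0\) for large \(s\), contradicting Proposition~\ref{Prop:Obstruction}.
\end{proof}

\section{Solitons whose Orbits are Completely Solvable}\label{Sec:Solvable}

Suppose first that \(\Sigma\) is any Lie group. Along a curve in \(\Met\) with velocity \(L\), move an orthonormal basis of the Lie algebra by \(e_i'=-Le_i\). It stays orthonormal, and \(\nabla_s\) becomes differentiation of matrices. If \(\mu\) denotes the structure constants in this basis, then \eqref{Eq:ODE} becomes
\begin{equation}\label{Eq:Frame}
\mu'=\pi(L)\mu,\qquad L'=r(\mu)+I-wL,\qquad w'=1-|L|^2.
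\end{equation}
Here \(\pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)\), and \(r(\mu)\) is a homogeneous quadratic polynomial.

For the rest of this section, \(\Sigma=\sS\) is as in Theorem~\ref{Thm:B}, with Lie algebra \(\mathfrak s\). Unimodularity gives \(\nabla z=-2r\) on \(\Met\). Let \(B\) be the Killing form, which is positive semi-definite because each \(\ad X\) has real eigenvalues. Along the geodesic with velocity \(A=\operatorname{diag}(a_i)\), the scalar curvature formula \cite[7.39]{Bes87} reads
\begin{equation}\label{Eq:Scal}
-z(t)=\frac14\sum_{i,j,k}e^{2t(a_k-a_i-a_j)}(\mu_{ij}^k)^2+\frac12\sum_ie^{-2ta_i}B(e_i,e_i).
\end{equation}
Thus \(-z\ge\frac14|\mu|^2\), and both \(-z\) and \(P:=2\ell-z\) are convex. More precisely,
\begin{equation}\label{Eq:P}
\nabla P=2(r+I),\qquad\Hess P(A,A)\ge|\pi(A)\mu|^2.
\end{equation}
In terms of \(P\), equation \eqref{Eq:f} says that
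\begin{equation}\label{Eq:Energy}
w^2-|L|^2=2u-P(g_s)+n-1.
\end{equation}

\subsection{Bounds for complete solutions}

The next proof uses a Bochner formula and the volume of the orbits of a normal subgroup. Compare \cite{MW26} and \cite{BL23}, respectively, for cocompact actions.

\begin{prop}\label{Prop:Bounds}
Every complete solution satisfies \(|L|\le1\) and \(|\mu|\le C(n)\). In particular, \(w\) is non-decreasing. After a reflection if necessary, \(w\ge\sqrt2\).
\end{prop}
\begin{proof}
Let \(E=|L|^2\). Differentiating \eqref{Eq:ODE} and pairing with \(L\) gives
\begin{equation}\label{Eq:Bochner}
\tfrac12(E''+wE')=|L'|^2+E(E-1)+\tfrac12\Hess P(L,L).
\end{equation}
Suppose that \(E(0)>1\). After reflecting, \(E'(0)\ge0\). Since \((e^uE')'>0\) while \(E>1\), the function \(E\) increases on \([0,\infty)\). Then \(w'\le1-E(0)<0\), so eventually \(w<0\) and \(E''\ge2E(E-1)\). This forces blow-up in finite time. Hence \(|L|\le1\).

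Now \(|H|\le\sqrt n\), so \eqref{Eq:Riccati} and Theorem~\ref{Thm:PRS} bound the integral of \(-z\ge\frac14|\mu|^2\) over unit intervals. As \(|\mu'|\le3|\mu|\), this bounds \(|\mu|\).

By Lie's theorem, \(\mathfrak s\) has a two-dimensional ideal \(\mathfrak z\). It is abelian, since otherwise it would contain an \(X\) with \(\tr\ad X\ne0\). Let \(\Pi\) be the \(g_s\)-orthogonal projection onto \(\mathfrak z\). For \(A=\Pi\) in \eqref{Eq:Scal}, every non-zero term has a non-negative exponent, because \(\mathfrak z\) is an abelian ideal and \(B\) vanishes on it. So \(\tr(\Pi r)\ge0\). The function \(b=\frac12\log\det(g_s|_{\mathfrak z})\) has \(b'=\tr(\Pi L)\) and \(b''=\tr(\Pi L')+2\|(I-\Pi)L\Pi\|^2\), with the Hilbert--Schmidt norm. Hence \(\psi=b'/\sqrt2\) satisfies
\[|\psi|\le|L|\le1,\qquad\psi'+w\psi\ge\sqrt2.\]

Let \(w_\pm\in[-\infty,\infty]\) be the limits of \(w\) at \(\pm\infty\). Since \(\psi\) is bounded and \(\psi'\ge\sqrt2-|w|\), we have \(|w_\pm|\ge\sqrt2\). If \(w_-\ge\sqrt2\), we are done. Otherwise \(w_-\le-\sqrt2\), so \(\psi>w\) near \(-\infty\). This inequality persists, because
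\[(\psi-w)'\ge\sqrt2-1+\psi(\psi-w).\]
So \(w_+\le1\), and therefore \(w_+\le-\sqrt2\). The reflected solution has \(w\ge\sqrt2\).
\end{proof}

Complete solutions are from now on oriented so that \(w\ge\sqrt2\). This is the convention of the introduction. It makes \(u:\R\to\R\) a diffeomorphism.

\subsection{A comparison principle}

Take two complete solutions, indexed by \(i=1,2\), and parametrise each by its own function \(u\). A dot denotes \(d/du\). For each \(u\), let \(\sigma:[0,1]\to\Met\) be the geodesic from the first orbit metric to the second, and let \(\delta\) be its length. Put
\[m=\ip{L_2}{\sigma'(1)}-\ip{L_1}{\sigma'(0)},\qquad\omega=w_2-w_1.\]
The two curves have velocities \(L_i/w_i\), so
\begin{equation}\label{Eq:delta}
\frac d{du}\frac{\delta^2}2=\frac m{w_2}-\frac{\ip{L_1}{\sigma'(0)}\,\omega}{w_1w_2}.
\end{equation}

\begin{lemma}\label{Lem:Monotone}
We have \(\dot m+m\ge\omega^2/(4w_2)\) and \(m\ge0\).
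\end{lemma}
\begin{proof}
Let \(\Phi=\frac12d^2\) on \(\Met\times\Met\), so that \(m=d\Phi(L_1,L_2)\). Since \(\nabla_uL_i=\nabla P/(2w_i)-L_i\),
\[\dot m+m=\Hess\Phi\Big(\big(\tfrac{L_1}{w_1},\tfrac{L_2}{w_2}\big),(L_1,L_2)\Big)+\frac{(P\circ\sigma)'(1)}{2w_2}-\frac{(P\circ\sigma)'(0)}{2w_1}.\]
On a Hadamard manifold, the Hessian of \(\Phi\) in either variable is at least the metric. The mixed Hessian has norm at most \(1\), because \(\exp^{-1}\) is \(1\)-Lipschitz. Writing \(k_i=|L_i|\) and \(\eta=k_2-k_1\), the first term is therefore at least
\[\Big(\frac{k_2}{w_2}-\frac{k_1}{w_1}\Big)\eta=\frac{(w_1+w_2)\eta^2-(k_1+k_2)\omega\eta}{2w_1w_2}.\]
Let \(P_1,P_2\) be the values of \(P\) at the ends of \(\sigma\). By convexity and \eqref{Eq:Energy}, the other two terms add up to at least
\[\frac{P_2-P_1}2\Big(\frac1{w_2}-\frac1{w_1}\Big)=\frac{(w_1+w_2)\omega^2-(k_1+k_2)\omega\eta}{2w_1w_2}.\]
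Since \(\vartheta=(k_1+k_2)/(w_1+w_2)\le1/\sqrt2\), we obtain
\[\dot m+m\ge\frac{w_1+w_2}{2w_1w_2}\big(\omega^2+\eta^2-2\vartheta\omega\eta\big)\ge\frac{(1-\vartheta^2)\omega^2}{2w_2}\ge\frac{\omega^2}{4w_2}.\]
Thus \(e^um\) is non-decreasing. It tends to \(0\) as \(u\to-\infty\), because \(|m|\le2\delta\) and \(\delta\) is Lipschitz. Hence \(m\ge0\).
\end{proof}

\begin{prop}\label{Prop:Unique}
Suppose that \(\delta\to0\) as \(u\to\infty\), and that \(|\ip{L_1}{\sigma'(0)}|\le\varepsilon\delta\), where \(\int_0^\infty\varepsilon^2\,ds<\infty\) along the first solution. Then the two solutions agree up to translation of \(s\).
\end{prop}
\begin{proof}
Let \(Z=\frac12\delta^2+m/(2w_2)\ge\frac12\delta^2\). We have \(\dot w_2/w_2\le w_2^{-2}\le\frac12\). So \eqref{Eq:delta} and Lemma~\ref{Lem:Monotone} give
\[\dot Z\ge\frac m{2w_2}\Big(1-\frac{\dot w_2}{w_2}\Big)+\frac{\omega^2}{8w_2^2}-\frac{\varepsilon\delta|\omega|}{w_1w_2}\ge-\frac{2\varepsilon^2\delta^2}{w_1^2}\ge-\frac{4\varepsilon^2}{w_1^2}Z.\]
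The coefficient is integrable at \(+\infty\), since \(du=w_1\,ds\), and \(Z\to0\) there. By Gronwall's inequality, \(Z\equiv0\). So \(\delta=m=0\), and then \(w_1=w_2\) by Lemma~\ref{Lem:Monotone}.
\end{proof}

\subsection{The Ricci flow at infinity}

A left-invariant Ricci flow has velocity \(-r=\frac12\nabla z\) in \(\Met\). It is thus the downward gradient flow of the non-negative convex function \(-z/2\). Consequently it exists for all forward times, and the distance between two flows is non-increasing. More generally, if the velocity of a curve \(k(t)\) differs from \(-r(k(t))\) by at most \(b\), the first variation of distance gives
\begin{equation}\label{Eq:Contract}
d(k(t),h(t))\le d(k(t_0),h(t_0))+b(t-t_0),\qquad t\ge t_0,
\end{equation}
for every flow \(h(t)\).

\begin{prop}\label{Prop:Flow}
Given a complete non-Einstein solution, we can translate \(s\) so that \(w-s\to0\) as \(s\to\infty\). There is then a Ricci flow \((h(t))_{t>0}\) such that, for \(s\ge1\),
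\begin{equation}\label{Eq:Uniform}
|L|\le Cs^{-1},\qquad0\le w-s\le Cs^{-1},\qquad d\Big(s^{-2}g_s,h\big(\tfrac1{2s^2}\big)\Big)\le Cs^{-2},
\end{equation}
where \(C\) depends only on \(n\). No other flow satisfies \eqref{Eq:Match}.
\end{prop}
\begin{proof}
If \(w\) were bounded, then \(f\) would be bounded by \eqref{Eq:f} and Proposition~\ref{Prop:Bounds}. The maximum principle applied to \eqref{Eq:f''} would then give \(f\equiv0\). So \(w\to\infty\). From \(|L|'\le C-w|L|\) we get \(|L|\to0\), hence \(w'\to1\), and then \(|L|=O(1/s)\). Thus \((w-s)'=-|L|^2\) is integrable at \(+\infty\), and we may translate so that \(w-s=\int_s^\infty|L|^2\).

Lemma~\ref{Lem:Damping} with \(p=1\) now gives the first two estimates in \eqref{Eq:Uniform}, and hence \(|L'(1)|\le C\). By \eqref{Eq:Frame}, \(|\nabla_sr|\le C|\mu|^2|L|\), so
\[|\nabla_sL'+wL'|=|\nabla_sr-w'L|\le C/s.\]
A second application of the lemma gives \(|L'|\le Cs^{-2}\).

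Set \(t=1/(2s^2)\in(0,\frac12]\) and \(k(t)=s^{-2}g_s\). Then \(r(k(t))=s^2r(g_s)\), and the velocity of \(k\) is
\[-s^3(L-s^{-1}I)=-r(k(t))+s^2L'+s^2(w-s)L.\]
The last two terms are bounded by \(C\). Choose \(t_j\downarrow0\), and let \(h^j\) be the flow with \(h^j(t_j)=k(t_j)\). By \eqref{Eq:Contract}, \(d(k(t),h^j(t))\le Ct\) on \([t_j,\frac12]\). It follows that \(d(h^i(t),h^j(t))\le Ct_j\) for \(i>j\) and \(t\ge t_j\). So the \(h^j\) converge to a flow on \((0,\infty)\) satisfying \eqref{Eq:Uniform}. Two flows satisfying \eqref{Eq:Match} have distance tending to \(0\) as \(t\to0\), and therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Proposition~\ref{Prop:Flow} assigns a flow to each non-Einstein soliton. Condition \eqref{Eq:Match} is unaffected by translating \(s\), since \(|L|\to0\).

\emph{Injectivity.} Take two solutions with the same flow, normalised as in Proposition~\ref{Prop:Flow}. By \eqref{Eq:Uniform}, \(u_i(s)=\frac12s^2+O(\log s)\). So the parameters \(s_1,s_2\) belonging to the same value of \(u\) satisfy \(s_1-s_2\to0\), and hence \(\delta\to0\). Proposition~\ref{Prop:Unique} applies with \(\varepsilon=|L_1|\).

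\emph{Surjectivity.} Let \((h(t))_{t>0}\) be a flow and let \(t_j\downarrow0\). Theorem~\ref{Thm:Soliton} gives a soliton with link \(h(t_j)\) and \(w-s\to0\). Its flow is \(h(t_j+\cdot)\), since that flow satisfies \eqref{Eq:Match}. These solitons obey \eqref{Eq:Uniform} with a constant independent of \(j\), and they have \(|L|\le1\). By Lemma~\ref{Lem:Compact}, applied on intervals containing \(s=1\), a subsequence converges to a complete solution. The limit satisfies \eqref{Eq:Uniform} for the flow \(h(t)\), and it is not Einstein because \(f'\to\infty\).

\emph{Conical solitons.} Suppose that \(s^{-2}g_s\to h\) as \(s\to\infty\), with no assumption on the orientation. If \(w\) were bounded near \(+\infty\), then so would \(f\) be, and \(|\ell|=|u-f|\) would grow linearly. But \(\ell\sim n\log s\). So \(w\to+\infty\), and the soliton is correctly oriented and non-Einstein. Its flow is the one starting at \(h\), so it is unique.

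Since \(f\) is bounded as \(s\to-\infty\), only the sign \(+\) occurs in Proposition~\ref{Prop:Homothety}. So homothetic solitons have isometric links. Conversely, isometric left-invariant metrics on a completely solvable group differ by an automorphism \cite{Ale71}, and then the solitons are isometric by uniqueness.

\emph{Einstein metrics.} Take two solutions with \(f\equiv0\) and \(e^{-2s/\sqrt n}g_s\to h\). For both, \(u=\ell=\sqrt n\,s+\ell(h)+o(1)\). So they are correctly oriented, and \(s_1-s_2\to0\) and \(\delta\to0\) as \(u\to\infty\). The affine function \(\ell\) has the same value at both ends of \(\sigma\), so \(\sigma'(0)\) is trace-free. We may therefore take \(\varepsilon=|L_1^\circ|\). Since \(|L_1|\le1\),
\[\varepsilon^2\le1-H_1^2/n\le2\big(1-H_1/\sqrt n\big),\]
which is integrable because \(\ell-\sqrt n\,s\) converges. Proposition~\ref{Prop:Unique} completes the proof.
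\end{proof}

\subsection{Asymptotics at the other end}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
By Proposition~\ref{Prop:Bounds}, a subsequence of \((\mu,L,w)(s_j+\cdot)\) converges smoothly on compact intervals to a solution of \eqref{Eq:Frame} with \(w\equiv w_-\). The limit bracket defines a simply connected group \(\sS_\infty\). It is unimodular and completely solvable, as these are closed conditions. The exponential map of such a group is a diffeomorphism, and in exponential coordinates the left-invariant frame depends smoothly on the structure constants. So the pointed manifolds converge to the corresponding soliton on \(\R\times\sS_\infty\).

In the limit \(|L|\equiv1\), so \eqref{Eq:Bochner} and \eqref{Eq:P} give \(L'=0\) and \(\pi(L)\mu=0\). Thus \(L\) is a fixed derivation, and \(r=-I+w_-L\). The orbits are solvsolitons, and the limit metric is left-invariant on a semi-direct product \(\R\ltimes\sS_\infty\). Its potential is constant by \eqref{Eq:f}, so it is Einstein.

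Now suppose that \(h_0\in\Met\) has \(r(h_0)=-I+D\) for a derivation \(D\). Put \(\kappa=|D|\), which is positive because \(\tr(\Pi r)\ge0\). As \(z\) is invariant under automorphisms, \(\tr(r(h_0)D)=0\), so \(\tr D=\kappa^2\). The Einstein extension of \(h_0\) is the solution
\[\bar g_s=h_0(e^{2sD/\kappa}\cdot,\cdot),\qquad\bar L=D/\kappa,\qquad\bar w=\kappa.\]
This is a unit speed geodesic in \(\Met\), along which \(P\) has slope \(2\kappa\). For any \(k\in\Met\), convexity gives \(P(\bar g_s)\ge P(k)-|\nabla P(k)|\,d(k,\bar g_s)\). Letting \(s\to-\infty\), we find that \(|r+I|\ge\kappa\) on \(\Met\). In the limit above \(|r+I|=w_-\), so our solution has \(w\ge w_-\ge\kappa\).

Convexity at \(h_0\) and \(|L|\le1\) give \(P(g_s)\ge-2\kappa|s|-C\) for \(s\le0\). By \eqref{Eq:Energy}, this means that \(u(s)\ge-\kappa|s|-C\). Therefore
\[\int_{-\infty}^0(w-\kappa)\,ds<\infty.\]
Compare \(\bar g_s\) with \(g_s\). By \eqref{Eq:delta} and \(m\ge0\), we have \(\dot\delta\ge-|\omega|\) almost everywhere, where \(\omega=w-\kappa\). So \(\delta\) stays bounded as \(u\to-\infty\). Each \(\bar g_s\) is the pullback of \(h_0\) by an automorphism. Hence the metrics \(g_{s_j}\) lie in a compact subset of \(\Met\) modulo automorphisms, and \(\sS_\infty\cong\sS\). Solvsoliton metrics on \(\sS\) with constant \(-1\) are unique up to automorphism, by \cite[Theorem~5.1]{Lau11} and \cite{Ale71}. So the limit is isometric to \(ds^2+\bar g_s\).
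\end{proof}

\appendix
\section{Two Counterexamples}\label{App}

The first example shows that Theorem~\ref{Thm:B} needs unimodularity.

\begin{example}
Let \(n\ge3\), and view real hyperbolic space as the group \(\sS=\R\ltimes\R^{n-1}\), with a metric \(h_0\) for which \(r=-I\). A symmetric trace-free endomorphism of \(\R^{n-1}\) of norm \(1\), extended by zero, is a divergence-free derivation \(D\). For \(0\le c<1\), solve \(\chi''=1-c^2e^{-2\chi}\) with \(\chi(0)=\chi'(0)=0\). The solution exists on \(\R\) and grows quadratically. Then
\[g_s=h_0\Big(\exp\Big(-2c\int_s^\infty e^{-\chi}\,dt\;D\Big)\cdot,\cdot\Big),\qquad L=ce^{-\chi}D,\qquad w=\chi'\]
is a complete non-Einstein solution. These solutions are distinct, since \(\max|L|=c\). All of them satisfy \eqref{Eq:Match} with \(h(t)=2th_0\).
\end{example}

For the second example we degenerate a Lie algebra with compact Levi factor to a solvable one. Will \cite{Wil} used this device to find left-invariant metrics of negative Ricci curvature.

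\begin{prop}
Let \(\sG=\HH^*\ltimes\HH^9\), where the non-zero quaternions act by left multiplication. Then \(\R\times\sG\cong S^3\times\R^{38}\) carries a complete invariant Einstein metric as in Theorem~\ref{Thm:A}(3), for some left-invariant \(h\).
\end{prop}
\begin{proof}
Here \(n=40\). Let \(q_1,q_2,q_3\) be the imaginary units, let \(\epsilon_1,\dots,\epsilon_9\) be the standard basis of \(\HH^9\), and let \(\alpha^2=2/13\). For \(\tau>0\), take the basis of \(\HH\ltimes\HH^9\) given by
\[A=\tfrac16,\qquad X_i=-\tau\alpha q_i,\qquad U_i^a=q_i\epsilon_a,\qquad Z^a=\tau\epsilon_a.\]
As \(\tau\to0\), its structure constants \(\mu_\tau\) converge to the solvable bracket \(\mu_0\) with
\[[A,U_i^a]=\tfrac16U_i^a,\qquad[A,Z^a]=\tfrac16Z^a,\qquad[X_i,U_i^a]=\alpha Z^a.\]
The nilradical of \(\mu_0\) has Ricci eigenvalues \(-\frac92\alpha^2\), \(-\frac12\alpha^2\), \(\frac32\alpha^2\) on \(X_i\), \(U_i^a\), \(Z^a\). The extension by \(A\) contributes \(-1\) on \(A\), \(U_i^a\) and \(Z^a\). So \(r(\mu_0)=-I+D\), where \(D\) has eigenvalues \(0,\frac4{13},-\frac1{13},\frac3{13}\) on \(A,X_i,U_i^a,Z^a\). This is a derivation, and \(\tr D=\frac{12}{13}<1\).

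For small \(\tau\ge0\), scale \(\mu_\tau\) so that \(z=1-n\), and solve \eqref{Eq:Frame} with \(L(0)=0\) and \(w(0)=0\). Then \(f(0)=f'(0)=0\), so \(f\equiv0\) and
\begin{equation}\label{Eq:Sink}
\mu'=\pi(L)\mu,\qquad L'=r(\mu)+I-(\tr L)L.
\end{equation}
On the vector space of all pairs \((\mu,L)\), the point \((0,I/\sqrt n)\) is a sink of \eqref{Eq:Sink}, with eigenvalues \(-1/\sqrt n\), \(-\sqrt n\) and \(-2\sqrt n\).

For \(\tau=0\) the solution has the form \(\mu=c^{-1}\mu_0\), \(L=xI+yD\), where
\[c'=xc,\qquad x'+Hx=1-c^{-2},\qquad y'+Hy=c^{-2},\qquad H=nx+\tfrac{12}{13}y,\]
and \(c(0)^2=(n-\frac{12}{13})/(n-1)>1\). Hence \(x,y>0\) and \(c\) increases for \(s>0\). Also \(H\le\sqrt n\) by \eqref{Eq:Ein}, so the solution exists for all \(s\ge0\). From \(x'\ge1-c(0)^{-2}-\sqrt n\,x\) we see that \(\liminf x>0\). So \(c\to\infty\), and then \(y\to0\). Finally \(x'=1-nx^2+o(1)\), so \(x\to1/\sqrt n\). Thus this solution converges to the sink.

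The basin of a sink is open, so the same is true for small \(\tau>0\), when the group is \(\sG\). The solution extends to \(\R\) by reflection. Since \(L\to I/\sqrt n\) exponentially, \(e^{-2s/\sqrt n}g_s\) converges in \(\Met\).
\end{proof}

\end{document}
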